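\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\p}{\partial}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\bq}{\bar q}
\newcommand{\bu}{\bar u}
\newcommand{\bU}{\bar U}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\title{From the non-local to the local Korteweg model:\\ a proof by a single stability estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Charve and Haspot on the convergence of the non-local capillary Navier-Stokes system to the local Korteweg system, globally in time and with rate $\ee^\alpha$, for small data in critical spaces on $\R^d$, $d\geq2$. One stability estimate yields the global solutions of both models, their uniform bounds and the rate. The argument needs no frequency threshold depending on $\ee$, no product law in hybrid spaces and no Lagrangian coordinates, and it is the same in every dimension.
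\end{abstract}

\section{Introduction}

\subsection{Presentation of the models}

The physical background of the systems below may be found in the works of Dunn and Serrin \cite{DS} and Rohde \cite{Ro}. In a diffuse interface description of a liquid-vapour mixture, surface tension is represented by an energy which makes rapid changes of the density costly. The local model measures these changes by a gradient, the non-local one by differences at a distance of order $\ee$. In both cases the density $\rho$ and the velocity $u$ satisfy, on $\R^d$ with $d\geq 2$,
$$
\begin{cases}
\p_t\rho+\div(\rho u)=0,\\
\p_t(\rho u)+\div(\rho u\otimes u)-\cA u+\nabla (P(\rho))=-\kappa\rho\nabla L_\ee\rho,
\end{cases}
$$
where $\cA=\mu\Delta+(\lambda+\mu)\nabla\div$ and
$$
L_0=-\Delta,\qquad L_\ee f=\frac{f-\phi_\ee*f}{\ee^2}\quad\mbox{with}\quad \widehat{\phi_\ee}(\xi)=e^{-\ee^2|\xi|^2}\quad(\ee>0).
$$
Thus $\ee=0$ is the local Korteweg system. Throughout, $P$ is smooth and
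$$
\mu>0,\qquad \nu=\lambda+2\mu>0,\qquad \kappa>0,\qquad P'(1)>0.
$$
With $\rho=1+q$ and $M=P'(1)+\kappa L_\ee$, the equations for $U=(q,u)$ are
$$
\begin{cases}
\p_t q+\div((1+q)u)=0,\\
\p_t u+u\cdot\nabla u-\cA u+\nabla Mq=\nabla\Pi(q)-I(q)\cA u,
\end{cases}
\leqno{(R_\ee)}
$$
where
$$
I(q)=\frac{q}{1+q},\qquad \Pi(q)=\int_0^q\Big(P'(1)-\frac{P'(1+y)}{1+y}\Big)dy.
$$
Note that $I(0)=\Pi(0)=\Pi'(0)=0$. We abbreviate $(R_\ee)$ as $\p_tU=\cN_\ee(U)$.

\subsection{Results}

\subsubsection*{Strong solutions of the local and non-local systems}

Global well-posedness near equilibrium in critical Besov spaces is due to Danchin \cite{Da} without capillarity, to Danchin and Desjardins \cite{DD} for the local system, and to Haspot \cite{Ha} for a fixed non-local kernel. We shall use none of these theorems.

\subsubsection*{Convergence to the local system}

The convergence with rate $\ee^\alpha$ was proved by Charve and Haspot \cite[Theorem 3]{CH}. Their proof combines three nonlinear arguments: the theorem of \cite{DD}, uniform bounds for $(R_\ee)$, and an estimate for the difference. It treats separately the frequencies below and above $1/\ee$, establishes product laws in hybrid Besov spaces, and needs a special argument when $d=2$. In \cite{CH2} the same authors gave a second proof of the linear estimate, by a study of eigenvalues and a Lagrangian change of variables. That proof is longer, but tracks the physical coefficients. Charve adapted it to the order-parameter model in \cite{C1}, and considered large data on short time intervals in \cite{C2}.

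Here we compare a solution $U$ of $(R_\ee)$, $\ee\geq0$, with an \emph{arbitrary} small solution $\bU$ of $(R_0)$. The choice $\bU=0$ gives the uniform bounds for both models. The choice of the solution with the same data gives the convergence. The linear part of the comparison rests on a sum of three squares, which is dissipated at all frequencies by one computation and contains no parameter to adjust.

Several ingredients are borrowed. Comparison with a more regular solution is the idea of weak-strong stability (see Dafermos \cite{Daf}). The energy method on dyadic blocks, including the recovery of the smoothing of $u$, comes from \cite{Da}. Our sum of squares is a linear form of the two-velocity entropy of Bresch, Desjardins and Zatorska \cite{BD,BDZ}; see \cite{Da2} for a functional of this kind without capillarity. Once expanded, it is a multiple of the functional of \cite{CH}, with the small parameter of that paper replaced by $\nu/2$. The absorption in \eqref{absorb} and the consistency bound \eqref{consist} follow \cite{CH}. The weight $\min(4^j,\ee^{-2})$, and the suggestion of using an effective velocity, appear in \cite{CH2}.

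\subsection{Littlewood-Paley theory and Besov spaces}

We put $n=d/2$, and write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and inner product of $L^2$. Let $f_j=\ddj f$, $j\in\Z$, be the homogeneous dyadic blocks of $f$, and let
$$
|f|_s=\|f\|_{\dot B^s_{2,1}}=\sum_{j\in\Z}2^{js}\|f_j\|.
$$
Bernstein's inequalities give $\|\nabla f_j\|\approx2^j\|f_j\|$, $\|f\|_{L^\infty}\leq C|f|_n$ and $\|f\|_{L^d}\leq C|f|_{n-1}$. We take three more facts from the textbook \cite{BCD} (Theorems 2.47 and 2.52, the homogeneous form of Lemma 2.100, and Theorem 2.61):
\begin{align}
|fg|_{\sigma+\tau-n}&\leq C|f|_\sigma|g|_\tau &&(\sigma,\tau\leq n,\ \sigma+\tau>0),\label{prod}\\
\sum_j2^{j\sigma}\|[v\cdot\nabla,\ddj]f\|&\leq C|\nabla v|_{n}|f|_\sigma &&(-n<\sigma\leq n),\label{comm}\\
|\Phi(f)|_n&\leq C_\Phi|f|_n &&(\Phi\mbox{ smooth},\ \Phi(0)=0,\ |f|_n\leq1).\label{comp}
\end{align}
The constants in \eqref{prod} and \eqref{comm} are bounded on compact subsets of the stated ranges.

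Fix $\delta_0\in\,]0,1]$ so small that $|q|_n\leq\delta_0$ confines the values of $q$ to a compact interval near which $I$ and $\Pi$ are smooth. Apply \eqref{prod} and \eqref{comp} to $\nabla I(q)=I'(q)\nabla q$ and to $\Phi(q)-\Phi(\bq)=(q-\bq)\int_0^1\Phi'(\bq+\theta(q-\bq))d\theta$. For $|q|_n,|\bq|_n\leq\delta_0$ and $1-n\leq s\leq n$ this gives
\begin{equation}\label{diff}
\begin{gathered}
|\nabla I(q)|_n\leq C|q|_{n+1},\qquad |I(q)-I(\bq)|_s\leq C|q-\bq|_s,\\
|\Pi(q)-\Pi(\bq)|_s\leq C(|q|_n+|\bq|_n)|q-\bq|_s.
\end{gathered}
\end{equation}

\subsection{Notations and main results}

From now on $1-n<s\leq n$. The constants $c,C>0$ depend only on $d,\mu,\lambda,\kappa,P$. A constant $C_s$ may also depend on $s$, and is bounded as long as $s$ stays away from $1-n$. Set
$$
\omega_j=\min(4^j,1+\ee^{-2}),\qquad\mbox{with }\omega_j=4^j\mbox{ if }\ee=0.
$$
Since $1-e^{-y}\approx\min(y,1)$ for $y\geq0$, we have, uniformly in $j$ and $\ee$:
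\begin{equation}\label{symbol}
\mbox{the symbol of $M$ is comparable to $1+\omega_j$ on the $j$-th dyadic annulus.}
\end{equation}

\begin{defi}\label{defsol}
For $U=(q,u)$ we set $|U|_s=|q|_s+|u|_s$ and
\begin{align*}
X_s(U)&=|q|_{s-1}+|q|_s+|u|_{s-1},\\
D^\ee_s(U)&=\sum_j2^{j(s-1)}\omega_j(1+2^j)\|q_j\|+|u|_{s+1},\\
\|U\|_{E^s_\ee(T)}&=\sum_j2^{j(s-1)}\Big((1+2^j)\sup_{[0,T]}\|q_j\|+\sup_{[0,T]}\|u_j\|\Big)+\int_0^TD_s^\ee(U)\,dt.
\end{align*}
We omit $T$ when $T=\infty$. A solution of $(R_\ee)$ on $[0,T]$ is a distributional solution with positive density, continuous in time with values in $(\dot B^{n-1}_{2,1}\cap\dot B^n_{2,1})\times(\dot B^{n-1}_{2,1})^d$, and such that $D^\ee_n(U)\in L^1(0,T)$. It is global if this holds for all $T$.
\end{defi}

This class contains the solutions of \cite{DD} and \cite{CH}. As $\omega_j(1+2^j)^2\geq4^j$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{interp}
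|U|_s^2\leq X_s(U)D_s^\ee(U).
\end{equation}

\begin{rem}
The hybrid norms of \cite{CH} are
$$
\|q\|_{\dot B^{\sigma,\tau}_\ee}=\sum_{j\leq l_\ee}2^{j\sigma}\|q_j\|+\ee^{-2}\sum_{j>l_\ee}2^{j\tau}\|q_j\|,\qquad 2^{l_\ee}\approx\ee^{-1}.
$$
Since $\min(4^j,\ee^{-2})\leq\omega_j$, we have $\|q\|_{\dot B_\ee^{s+1,s}}+\|q\|_{\dot B_\ee^{s+2,s}}\leq CD_s^\ee(U)$. Hence $\|U\|_{E^s_\ee}$ controls the six norms estimated there: those of $u$ in $\widetilde L^\infty\dot B^{s-1}_{2,1}$ and $\widetilde L^1\dot B^{s+1}_{2,1}$, and those of $q$ in $\widetilde L^\infty\dot B^{s-1}_{2,1}$, $\widetilde L^\infty\dot B^s_{2,1}$, $\widetilde L^1\dot B_\ee^{s+1,s}$ and $\widetilde L^1\dot B_\ee^{s+2,s}$.
\end{rem}

\begin{thm}\label{thexist}
There are $\eta,C_0>0$, depending only on $d,\mu,\lambda,\kappa,P$, with the following property. Let $U_0\in(\dot B^{n-1}_{2,1}\cap\dot B^n_{2,1})\times(\dot B^{n-1}_{2,1})^d$ satisfy $X_n(U_0)\leq\eta$. Then for every $\ee\geq0$ system $(R_\ee)$ has a global solution with data $U_0$, and every such solution satisfies
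\begin{equation}\label{unif}
\|U\|_{E^n_\ee}\leq C_0X_n(U_0).
\end{equation}
\end{thm}

The convergence theorem of Charve and Haspot holds with the same $\eta$.

\begin{thm}\label{thcv}
Let $U_0$ be as in Theorem \ref{thexist}. Let $U_\ee$ $(\ee>0)$ and $\bU$ be any global solutions of $(R_\ee)$ and $(R_0)$ with data $U_0$. For all $\alpha\in\,]0,1[$ if $d=2$, and all $\alpha\in\,]0,1]$ if $d\geq3$,
\begin{equation}\label{rate}
\|U_\ee-\bU\|_{E_\ee^{n-\alpha}}\leq K_\alpha\, X_n(U_0)\,\ee^\alpha.
\end{equation}
The constant $K_\alpha$ depends only on $\alpha,d,\mu,\lambda,\kappa,P$. It is bounded on $]0,1]$ if $d\geq3$, and on $]0,\alpha_0]$ for each $\alpha_0<1$ if $d=2$. Moreover $\|U_\ee-\bU\|_{E^n_\ee}\to0$ as $\ee\to0$.
\end{thm}

\begin{rem}
The dependence on $\alpha$ is not displayed in the statement of \cite[Theorem 3]{CH}, but it appears at the end of the proof given there. The appendix shows that it cannot be removed when $d=2$. The last assertion of Theorem \ref{thcv} belongs to the version of the result stated in \cite{CH2}.
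\end{rem}

\begin{rem}
Both theorems apply to every solution, so no uniqueness result is needed. Uniqueness for a fixed $\ee>0$ is a separate known fact \cite{Ha,CH}, which we do not reprove. For $\ee=0$ it follows from Proposition \ref{stab} below.
\end{rem}

Section 2 contains the stability estimate. Theorems \ref{thexist} and \ref{thcv} are deduced from it in Sections 3 and 4. The appendix plays no part in their proofs.

\section{A priori estimates}

In order to cover approximate solutions as well, let $J$ be either the identity or one of the projectors $J_k={\bf 1}_{\{1/k\leq|D|\leq k\}}$. We consider, in the class of Definition \ref{defsol}, the system
$$
\p_tU=J\cN_\ee(U),\qquad JU=U.
\leqno{(R_\ee^J)}
$$

\begin{prop}\label{stab}
There is $\delta\in\,]0,\delta_0]$, depending only on $d,\mu,\lambda,\kappa,P$, such that the following holds for all $\ee\geq0$ and $1-n<s\leq n$. Let $U=(q,u)$ and $\bU=(\bq,\bu)$ solve $(R^J_\ee)$ and $(R^J_0)$ on $[0,T]$, and let $W=U-\bU$. Assume that on $[0,T]$ we have $X_n(U)\leq\delta$, $X_n(\bU)\leq\delta$, and $X_s(W)$ is bounded. Then, with $\gamma=D_n^\ee(U)+D_n^0(\bU)$,
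$$
\|W\|_{E^s_\ee(T)}\leq C\Big(X_s(W(0))+\int_0^T|(L_0-L_\ee)\bq|_s\,dt\Big)\exp\Big(C_s\int_0^T\gamma\,dt\Big).
$$
\end{prop}

\subsection{Preliminary result}

\begin{lem}\label{linear}
Let $\ee\geq0$ and $v\in L^1_T\dot B^{n+1}_{2,1}\cap L^2_T\dot B^n_{2,1}$. Suppose that $W=(r,z)=JW$ satisfies
\begin{equation}\label{lin}
\begin{cases}
\p_tr+J(v\cdot\nabla r)+\div z=JF,\\
\p_tz+J(v\cdot\nabla z)-\cA z+\nabla Mr=JG,
\end{cases}
\end{equation}
with $X_s(W)$ bounded and $X_s(F,G)$ integrable on $[0,T]$. Then for $t\leq T$,
$$
\|W\|_{E^s_\ee(t)}\leq CX_s(W(0))+\int_0^t\Big(CX_s(F,G)+C_s\big(|v|_{n+1}+|v|_n^2\big)X_s(W)\Big)d\tau.
$$
\end{lem}

\noindent\textbf{Proof:} The orthogonal projector $J$ commutes with Fourier multipliers and fixes all the test functions used below, so we omit it. Put
$$
f=F_j+[v\cdot\nabla,\ddj]r,\qquad g=G_j+[v\cdot\nabla,\ddj]z,\qquad w_j=z_j+\nu\nabla r_j.
$$
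By \eqref{comm}, $f$ and $g$ lie in $L^1_TL^2$. The operator $\cA'=\cA-\nu\nabla\div=\mu(\Delta-\nabla\div)$ is nonpositive and vanishes on gradients. Therefore
\begin{equation}\label{three}
\begin{cases}
(\p_t+v\cdot\nabla)r_j+\div z_j=f,\\
(\p_t+v\cdot\nabla)z_j-\cA z_j+\nabla Mr_j=g,\\
(\p_t+v\cdot\nabla)w_j-\cA'w_j+\nabla Mr_j=g+\nu\nabla f-\nu\sum_i\p_ir_j\nabla v^i.
\end{cases}
\end{equation}
In particular the blocks are absolutely continuous in time with values in $L^2$. Define
\begin{align*}
h_j^2&=2\|M^{1/2}r_j\|^2+\|z_j\|^2+\|w_j\|^2,\\
S_j&=(1+2^j)\|f\|+\|g\|+\big(\|\nabla v\|_{L^\infty}+\|v\|_{L^\infty}^2\big)h_j.
\end{align*}
From \eqref{symbol} and $\nu\nabla r_j=w_j-z_j$ we see that $h_j\approx(1+2^j)\|r_j\|+\|z_j\|$.

Test the equations \eqref{three} against $2Mr_j$, $z_j$ and $w_j$, and add. The coupling terms combine into a square:
$$
2(\div z_j|Mr_j)+(\nabla Mr_j|z_j+w_j)=\nu\|M^{1/2}\nabla r_j\|^2.
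$$
We integrate by parts in $(v\cdot\nabla z_j|z_j)$, $(v\cdot\nabla w_j|w_j)$ and $(\nabla f|w_j)$, and use $\|Mr_j\|\leq C(1+2^j)h_j$. This gives
$$
\frac12\frac{d}{dt}h_j^2+\min(\mu,\nu)\|\nabla z_j\|^2+\nu\|M^{1/2}\nabla r_j\|^2\leq CS_jh_j+2|(v\cdot\nabla r_j|Mr_j)|.
$$
By \eqref{symbol}, the last term is at most
\begin{equation}\label{absorb}
C\|v\|_{L^\infty}\|M^{1/2}\nabla r_j\|\,\|M^{1/2}r_j\|\leq\frac\nu2\|M^{1/2}\nabla r_j\|^2+CS_jh_j.
\end{equation}
Since $4^j\geq\omega_j$ and $4^j(1+\omega_j)\geq\omega_j(1+4^j)$, the remaining dissipation is at least $c\,\omega_jh_j^2$. Hence $h_j'+c\,\omega_jh_j\leq CS_j$ almost everywhere, and
\begin{equation}\label{h}
\sup_{[0,t]}h_j+\omega_j\int_0^th_j\,d\tau\leq Ch_j(0)+C\int_0^tS_j\,d\tau.
\end{equation}

The right-hand side of \eqref{h} also controls $4^j\int_0^t\|z_j\|d\tau$. For $j\leq0$ this is clear, because $\omega_j=4^j$. For $j>0$ we have $\omega_j\geq1$, so $\|\nabla Mr_j\|\leq C\omega_jh_j$. The second equation of \eqref{three}, tested against $z_j$, then gives
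$$
\frac d{dt}\|z_j\|+c\,4^j\|z_j\|\leq CS_j+C\omega_jh_j,
$$
and we integrate using \eqref{h}. Finally we multiply by $2^{j(s-1)}$, sum over $j$, and apply \eqref{comm} with $\sigma=s-1$ and $\sigma=s$. $\blacksquare$

\subsection{Proof of the proposition}

We may assume that $|(L_0-L_\ee)\bq|_s$ is integrable. The difference $W=(r,z)$ solves \eqref{lin} with $v=u$ and
\begin{align*}
F&=-r\,\div u-\div(\bq z),\\
G&=-z\cdot\nabla\bu-(I(q)-I(\bq))\cA u+\nabla(\Pi(q)-\Pi(\bq))-I(\bq)\cA z+\kappa\nabla(L_0-L_\ee)\bq.
\end{align*}
By \eqref{interp} and $|\bq|_{n+1}^2\leq|\bq|_n|\bq|_{n+2}$, the coefficients satisfy
$$
|u|_{n+1}+|\bu|_{n+1}\leq\gamma,\qquad |q|_n+|u|_n+|\bq|_n+|\bq|_{n+1}\leq3\sqrt\gamma.
$$
The product law \eqref{prod} and \eqref{diff} now give
\begin{align*}
|r\,\div u|_{s-1}+|r\,\div u|_s+|z\cdot\nabla\bu|_{s-1}&\leq C_s\gamma X_s(W),\\
|(I(q)-I(\bq))\cA u|_{s-1}\leq C_s|r|_s|\cA u|_{n-1}&\leq C_s\gamma X_s(W),\\
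|\div(\bq z)|_{s-1}+|\Pi(q)-\Pi(\bq)|_s&\leq C\sqrt\gamma\,|W|_s,\\
|\div(\bq z)|_s+|I(\bq)\cA z|_{s-1}&\leq C\delta|z|_{s+1}+C_s\sqrt\gamma\,|W|_s.
\end{align*}
For the last line we have written $\div(\bq z)=\bq\,\div z+z\cdot\nabla\bq$ and
\begin{equation}\label{leibniz}
I(\bq)\,\p_a\p_bz=\p_a\big(I(\bq)\,\p_bz\big)-\p_a(I(\bq))\,\p_bz.
\end{equation}
In this way the term $C\delta|z|_{s+1}$ comes only from \eqref{prod} with exponents $(n,s)$. Their sum exceeds $1$, so this constant $C$ is independent of $s$. By \eqref{interp} and Young's inequality,
$$
X_s(F,G)\leq C\delta D_s^\ee(W)+C_s\delta^{-1}\gamma X_s(W)+C|(L_0-L_\ee)\bq|_s.
$$
All these terms are integrable, since separating $j\leq0$ from $j>0$ shows that $D^\ee_s(W)\leq X_s(W)+\gamma$. We apply Lemma \ref{linear} and fix $\delta$, independently of $s$, so that the first term is absorbed. There remains, for $t\leq T$,
$$
\|W\|_{E^s_\ee(t)}\leq CX_s(W(0))+C\int_0^T|(L_0-L_\ee)\bq|_s\,d\tau+C_s\int_0^t\gamma X_s(W)\,d\tau.
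$$
As $X_s(W(t))\leq\|W\|_{E^s_\ee(t)}$, Gronwall's lemma concludes the proof. $\blacksquare$

\section{Proof of Theorem \ref{thexist}}

\subsection{Uniform estimates}

Let $C_1\geq1$ bound both constants of Proposition \ref{stab} for $s=n$. Put $C_0=C_1e^{C_1}$ and $\eta=\delta/(2C_0)$. Let $U$ be any solution of $(R^J_\ee)$ with $X_n(U(0))\leq\eta$. The function
$$
N(T)=\sup_{[0,T]}X_n(U)+\int_0^TD_n^\ee(U)\,dt
$$
is continuous and $N(0)<\delta$. As long as $N(T)\leq\delta$, Proposition \ref{stab} with $\bU=0$ and $s=n$ gives
\begin{equation}\label{boot}
N(T)\leq\|U\|_{E^n_\ee(T)}\leq C_0X_n(U(0))\leq\delta/2.
\end{equation}
So \eqref{boot} holds on the whole interval of existence. This proves \eqref{unif}.

We also record a bound for the time derivative. Let $s=n-\alpha$ with $0\leq\alpha\leq1$ and $\alpha<d-1$. Then
\begin{equation}\label{dt}
|\cN_\ee(U)|_{s-1}\leq C_s\big(1+D_n^\ee(U)\big)^{1-\alpha/2}\qquad\mbox{whenever }X_n(U)\leq\delta.
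\end{equation}
Indeed \eqref{prod} gives $|u\cdot\nabla u|_{s-1}\leq C_s|u|_{n-1}|u|_{s+1}$. Using \eqref{prod}, \eqref{diff} and \eqref{symbol} for the other terms, we find
$$
|\cN_\ee(U)|_{s-1}\leq C_s\Big(|U|_s+|u|_{s+1}+\sum_j\omega_j2^{js}\|q_j\|\Big).
$$
Here $|U|_s\leq X_n(U)+|u|_{s+1}$. Each of the last two terms is at most $X_n(U)^{\alpha/2}D_n^\ee(U)^{1-\alpha/2}$ by H\"older's inequality, because $2^{j(s+1)}=2^{j(n-1)}(4^j)^{1-\alpha/2}$ and $\omega_j2^{js}\leq2^{jn}\omega_j^{1-\alpha/2}$.

\subsection{Existence}

We use Friedrichs' scheme, as in \cite{BCD,CH}, with $\ee\geq0$ fixed.

\subsubsection{Step 1: Approximate solutions}

On $J_kL^2$ all the norms $|\cdot|_s$ are equivalent to the $L^2$ norm, and $J_k\cN_\ee$ is bounded and Lipschitz on the ball $\{X_n\leq\delta\}$. So $(R_\ee^{J_k})$ is an ordinary differential equation. By \eqref{boot}, its solution $U^k=(q^k,u^k)$ with data $J_kU_0$ stays in $\{X_n\leq\delta/2\}$. It is therefore global and satisfies \eqref{unif}. By \eqref{dt} with $\alpha=1/2$, the sequences $\cN_\ee(U^k)$ and $\p_tU^k$ are bounded in $L^{4/3}_T\dot B^{n-3/2}_{2,1}$ for every $T$.

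\subsubsection{Step 2: Passage to the limit}

Along a subsequence, $U^k$ has a weak-$*$ limit $U=(q,u)$ in $L^\infty(\R_+;L^d)$. For each $j$, the blocks $U^k_j$ are bounded in $C^{1/4}([0,T];L^2)$. By Bernstein's inequalities and Ascoli's theorem they converge to $U_j$ locally uniformly in $(t,x)$. By Fatou's lemma, $U_j\in C^{1/4}([0,T];L^2)$ and $U$ satisfies \eqref{unif}. The series $\sum U_j$ thus converges for the norm $X_n$ uniformly in time. Hence $U$ is continuous for this norm, and $U(0)=U_0$.

Next, $(q^k,\nabla u^k)$ is bounded in $L^1_T(\dot B^{n-1}_{2,1}\cap\dot B^n_{2,1})$. Its blocks with $j<-m$ add up to $O(2^{-m})$ in $L^1_TL^\infty$, and those with $j>m$ to $O(2^{-mn})$ in $L^1_TL^2$. So $q^k$ and $\nabla u^k$ converge strongly in $L^1_TL^2_{loc}$, and consequently so do $I(q^k)$ and $\Pi(q^k)$. The sequences $u^k$, $I(q^k)$ and $\nabla I(q^k)$ are bounded in $L^\infty L^d$, and converge weakly-$*$ to $u$, $I(q)$ and $\nabla I(q)$. Once $I(q^k)\cA u^k$ is rewritten as in \eqref{leibniz}, each product in $\cN_\ee(U^k)$ has one strongly convergent factor and one weakly-$*$ convergent factor. Hence $\cN_\ee(U^k)\to\cN_\ee(U)$ in distributions.

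Finally $(1-J_k)\cN_\ee(U^k)\to0$ in distributions, by Step 1 and because $|(1-J_k)\psi|_{3/2-n}\to0$ for $\psi\in\cS$. So $U$ solves $(R_\ee)$. $\blacksquare$

\section{Proof of Theorem \ref{thcv}}

Let $s=n-\alpha$, with $\alpha$ as in the theorem or $\alpha=0$, so that $1-n<s\leq n$. Let $W=U_\ee-\bU$. By \eqref{boot}, both solutions satisfy $X_n\leq\delta$, and $\int_0^\infty\gamma\,dt\leq1$. Since $W(0)=0$, \eqref{dt} shows that $|W|_{s-1}$ is bounded on every $[0,T]$. So is $X_s(W)\leq|W|_{s-1}+X_n(W)$. Proposition \ref{stab} therefore applies, and letting $T\to\infty$ we get
$$
\|W\|_{E^s_\ee}\leq C_s\int_0^\infty|(L_0-L_\ee)\bq|_s\,dt.
$$
The symbol of $L_0-L_\ee$ is $\ee^{-2}(e^{-y}-1+y)$ with $y=\ee^2|\xi|^2$, and $0\leq e^{-y}-1+y\leq\min(y,y^2)$. Hence
\begin{equation}\label{consist}
|(L_0-L_\ee)\bq|_{n-\alpha}\leq C\sum_j\min(1,\ee^24^j)\,2^{j(n+2-\alpha)}\|\bq_j\|\leq C\ee^\alpha|\bq|_{n+2}.
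\end{equation}
By Theorem \ref{thexist} for $\ee=0$, we have $\int_0^\infty|\bq|_{n+2}\,dt\leq C_0X_n(U_0)$, and \eqref{rate} follows. When $\alpha=0$, the time integral of the sum in \eqref{consist} tends to zero with $\ee$ by dominated convergence. $\blacksquare$

\begin{rem}
Only two properties of the real, even symbol $\ell_\ee$ of $L_\ee$ are needed:
$$
\ell_\ee(\xi)\approx\min(|\xi|^2,\ee^{-2}),\qquad \big|\ell_\ee(\xi)-|\xi|^2\big|\leq C|\xi|^2\min(1,\ee|\xi|).
$$
The proof thus also covers the kernels of the remark following Theorem 3 in \cite{CH}, and the symbol $|\xi|^2/(1+\ee^2|\xi|^2)$ of \cite{C1}.
\end{rem}

\section{Appendix}

We justify here the dependence of the constant on $\alpha$ in dimension two.

\begin{prop}
Let $d=2$. There are arbitrarily small data $U_0=(q_0,0)$, with $q_0\in\cS$, for which \eqref{rate} cannot hold with a constant independent of $\alpha\in\,]0,1[$ and $\ee>0$.
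\end{prop}

\noindent\textbf{Proof:} Suppose that it holds for some small $q_0\in\cS$. Letting $\alpha\to1$, we get $|u_\ee(t)-\bu(t)|_{-1}<\infty$. Set
$$
Q_\ee(t)=\int_0^t\big(u_\ee\cdot\nabla u_\ee+I(q_\ee)\cA u_\ee\big)d\tau\in L^1(\R^2),
$$
and define $\bar Q$ in the same way from $\bU$. The other terms $\cA u$ and $\nabla(\Pi(q)-Mq)$ of the velocity equations lie in $L^1_t\dot B^{-1}_{2,1}$. Hence $|Q_\ee(t)-\bar Q(t)|_{-1}<\infty$. For $f\in L^1(\R^2)$, Plancherel's formula shows that $2^{-j}\|f_j\|\to c|\int f|$ as $j\to-\infty$. So $\int Q_\ee(t)\,dx$ does not depend on $\ee$.

Now fix $\ee>0$, drop the index, and let $t\to0$. By \eqref{prod},
$$
|\p_tu-\cA u|_0\leq C(\ee)+CX_1(U)|u|_2.
$$
For small $q_0$, the energy estimate on each block gives $|u(t)|_0+\int_0^t|u|_2\,d\tau=O(t)$. Then $\int_0^t|u|_1\,d\tau$ and $\|q(t)-q_0\|$ are $O(t^{3/2})$, so that
$$
Q(t)=I(q_0)\int_0^t\cA u\,d\tau+O(t^{5/2})\quad\mbox{in }L^1.
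$$
The equation now shows that $u(t)/t\to\nabla(\Pi(q_0)-Mq_0)$ in $\cS'$. Therefore
$$
\frac1{t^2}\int Q(t)\,dx\longrightarrow\frac\nu2\int I(q_0)\nabla\Delta\big(\Pi(q_0)-Mq_0\big)dx.
$$
It follows that $\int I(q_0)\nabla\Delta L_\ee q_0\,dx$ is independent of $\ee$. Comparing its limits as $\ee\to0$ and $\ee\to\infty$, we obtain $\int I(q_0)\,\p_1\Delta^2q_0\,dx=0$.

For $q_0=\theta\psi$ this integral equals $-\theta^3\int\psi^2\p_1\Delta^2\psi\,dx+O(\theta^4)$. It remains to find $\psi$ for which the coefficient of $\theta^3$ is not zero. Take a nonzero $\chi\geq0$ in $C_c^\infty(]0,1[)$, define $a\in C_c^\infty(\R)$ by $a'(y)=\chi(y)-2\chi(2y-2)$, and put $\psi(x)=a(x_1)\chi(x_2/R)$. As $R\to\infty$,
$$
\frac1R\int\psi^2\p_1\Delta^2\psi\longrightarrow\int\chi^3\int a^2a^{(5)}=-5\int\chi^3\int a'(a'')^2=75\int\chi^3\int\chi(\chi')^2>0.
$$
Choosing $R$ large, and then $\theta$ small, gives the required data. $\blacksquare$

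\end{document}
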